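# A short proof of the Lassalle–Turco theorems on $p$-compact holomorphic mappings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lassalle and Turco characterized $p$-compact holomorphic mappings by their Taylor series and showed that they form a holomorphy type. They used these mappings to characterize the $\kappa_p$-approximation property and the $p$-approximation property. We give short proofs from the definitions. The structural results follow from one application of Jensen's inequality and the scalar Cauchy estimates. The two approximation theorems receive a single proof, with no linearization, $\epsilon$-product or truncation of Taylor series.

## 1. Statements and earlier work

### Notation

Let $X,E$ be complex Banach spaces, let $B=B_X$ be the closed unit ball of $X$, and let $1\le p<\infty$ with conjugate exponent $p'$. The case $p=\infty$ is treated in Remark 2. For $y\in\ell_p(E)$ and $A\subset E$ put
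$$C(y)=\Big\{\sum_n\alpha_ny_n:\ \|\alpha\|_{p'}\le1\Big\},\qquad m_p(A)=\inf\{\|y\|_p:\ A\subset C(y)\},\qquad \nu(A)=\sup_{e\in A}\|e\|,$$
with $\inf\emptyset=\infty$. The set $A$ is *relatively $p$-compact* if $m_p(A)<\infty$ [SK]. Both $m_p$ and $\nu$ are monotone and homogeneous, they agree on singletons, and $\nu\le m_p$.

**Throughout, $\mu$ denotes either $m_p$ or $\nu$.** For a continuous $m$-homogeneous polynomial $Q:X\to E$, write $\mu(Q)=\mu(Q(B))$. Thus $\nu(Q)=\|Q\|$, and $m_p(Q)$ is the usual $\kappa_p(Q)$. Let $\mathcal P_p({}^mX,E)$ be the space of those $Q$ with $\kappa_p(Q)<\infty$. For $m=1$ this is the space $\mathcal K_p(X,E)$ of $p$-compact operators.

An entire mapping $f:X\to E$ is *$p$-compact at $a$* if it maps some neighbourhood of $a$ onto a relatively $p$-compact set. The space $\mathcal H_p(X,E)$ consists of the entire mappings that are $p$-compact at every point. We write $P_mf(a)$ for the $m$-homogeneous Taylor polynomial of $f$ at $a$, and
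$$r_p(f,a)=1\big/\limsup_m\kappa_p(P_mf(a))^{1/m},$$
with $r_p(f,a)=0$ if some $P_mf(a)$ is not $p$-compact. The spaces of scalar entire functions and scalar $m$-homogeneous polynomials are $\mathcal H(X)$ and $\mathcal P({}^mX)$.

Each choice of $\mu$ comes with a topology $\tau_\mu$ on $\mathcal H_p(X,E)$.

* $\tau_\nu$ is induced by the Nachbin topology $\tau_\omega$. This is generated by the seminorms $s$ for which there is a compact $K\subset X$ such that $s(f)\le C_V\,\nu(f(V))$ for every open $V\supset K$.
* $\tau_{m_p}$ is the topology $\tau_{\omega,m_p}$ of [LT]. It is generated by the seminorms $s$ for which there is an absolutely convex compact $K\subset X$ such that $s\le C_\varepsilon N_{K,\varepsilon}$ for every $\varepsilon>0$, where
$$N_{K,\varepsilon}(f)=\sum_{m\ge0}\varepsilon^m\sup_{x\in K}\kappa_p(P_mf(x)).$$

The constants are positive and independent of $f$. The right-hand sides may be infinite.

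### The theorems

The paper [LT] does not designate a single main theorem. We therefore prove both its characterization of $p$-compact mappings and its concluding approximation theorem. Numbering refers to the arXiv version.

**Theorem 1** ([LT, Propositions 3.4 and 3.6, Theorem 5.1]).

1. *An entire mapping $f:X\to E$ is $p$-compact at $a$ if and only if every $P_mf(a)$ is $p$-compact and $\limsup_m\kappa_p(P_mf(a))^{1/m}<\infty$. It is then $p$-compact at every $x$ with $\|x-a\|<r_p(f,a)$.*
2. *The spaces $(\mathcal P_p({}^mX,E),\kappa_p)$ form a holomorphy type in the sense of Nachbin [N]. Explicitly, they are Banach spaces, the space for $m=0$ is $E$, and*
$$\kappa_p(P_lQ(a))\le 2^m\|a\|^{m-l}\kappa_p(Q)\qquad(Q\in\mathcal P_p({}^mX,E),\ a\in X,\ 0\le l\le m).$$

**Theorem 2.** *Fix $\mu\in\{m_p,\nu\}$. The following are equivalent for a Banach space $E$.*

* **(a)** *For every relatively $p$-compact $A\subset E$ and every $\eta>0$, there is a finite-rank operator $S:E\to E$ with $\mu((I-S)A)<\eta$.*
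* **(b)** *$\mathcal H(X)\otimes E$ is $\tau_\mu$-dense in $\mathcal H_p(X,E)$ for every $X$.*
* **(c)** *$\mathcal P({}^mX)\otimes E$ is $\mu$-dense in $\mathcal P_p({}^mX,E)$ for every $X$ and every $m\ge1$.*
* **(d)** *$X'\otimes E$ is $\mu$-dense in $\mathcal K_p(X,E)$ for every $X$.*

For $\mu=m_p$, condition (d) is the definition of the $\kappa_p$-approximation property, and (b)$\Leftrightarrow$(c)$\Leftrightarrow$(d) is [LT, Theorem 5.6]. For $\mu=\nu$, condition (a) is the definition of the $p$-approximation property. In that case we obtain [LT, Proposition 4.7] and the approximation statement of [LT, Proposition 4.2].

### Earlier proofs

Aron, Maestre and Rueda [AMR], following Aron and Schottenloher [AS], showed that the Taylor polynomials of a $p$-compact mapping are $p$-compact.

The converse in Theorem 1(1) rests in [LT] on a lemma about infinite sums of $p$-compact sets. Its proof rescales and rearranges both the vectors and the coefficients of representing series. The shortest later proof I know is Turco's [T], which works for general operator ideals. It uses a product of auxiliary Banach spaces, a rescaling by a null sequence, and the completeness of the ideal. To specialize it, one also identifies $m_p$ with the measure associated with right $p$-nuclear operators [LT2]. Aron and Rueda studied the radius independently; see the accounts in [LT, §3] and [T, §3].

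Both [LT] and [T] obtain the estimates behind Theorem 1(2) from a root-of-unity polarization formula and induction.

For Theorem 2 with $\mu=m_p$, [LT] linearizes polynomials on symmetric tensor products and truncates Taylor series. The truncation relies on a comparison of five families of seminorms [LT, Theorem 5.5]. For $\mu=\nu$, there is a separate proof through Schwartz's $\epsilon$-product and results of [AS] and [DOPS]. The later treatment [J] of mappings with relatively $p$-compact range also proceeds by linearization.

### What is new

The contribution is the proof, which has two simplifications.

1. We compare sets through the suprema of linear functionals on them. A single lemma, proved by Jensen's inequality, then handles sums, unions and Cauchy estimates together. Both parts of Theorem 1 follow from one resulting inequality.
2. We approximate $f$ by $S\circ f$, with $S$ of finite rank. This proves both approximation theorems at once, directly from the definitions of the topologies. The proof needs neither Theorem 1 nor the comparison of five families of seminorms.

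As by-products, the constant $(2e)^m$ of [LT, Theorem 5.1] becomes $2^m$, whose base is optimal, and the density statement extends to arbitrary open domains.

Several ingredients are known. Criterion (1) below underlies the duality between $p$-compact and quasi $p$-nuclear operators [DPS1]. The weights in the lemma are those of the usual proof of the triangle inequality for $p$-nuclear norms. Composition with finite-rank operators is classical for the ordinary approximation property. The linear implication (d)$\Rightarrow$(a) adapts Grothendieck's argument [LiTz, Theorem 1.e.4], using the quotient space of [SK]. For $\nu$ it is in [DOPS]; for $m_p$ compare [DPS2] and [LT2].

All these ingredients are proved below. No result on $p$-compactness or approximation properties is assumed.

## 2. The comparison lemma

For $\varphi\in E'$ and $A\subset E$ put $|\varphi|_A=\sup_{e\in A}|\varphi(e)|$.

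The set $C(y)$ is absolutely convex and compact. Indeed, the unit ball of $\ell_{p'}$ is compact for coordinatewise convergence, and $\sum\alpha_ny_n$ converges uniformly on it by Hölder's inequality. Also $|\varphi|_{C(y)}=\|(\varphi(y_n))_n\|_p$. Hahn–Banach separation therefore gives
$$A\subset C(y)\iff |\varphi|_A^p\le\sum_n|\varphi(y_n)|^p\quad\text{for all }\varphi\in E'.\tag{1}$$

**Lemma.** *Let $A\subset E$, and let $(A_j)$ be a finite or countable family of subsets of $E$. If $|\varphi|_A\le\sum_j|\varphi|_{A_j}$ for all $\varphi\in E'$, then $\mu(A)\le\sum_j\mu(A_j)$.*

*Proof.* For $\mu=\nu$, take the supremum over $\|\varphi\|\le1$.

For $\mu=m_p$, we may assume $\sum m_p(A_j)<\infty$. Take any $t_j>m_p(A_j)$ with $t=\sum t_j<\infty$, and choose $y^j$ with $\|y^j\|_p\le1$ and $A_j\subset t_jC(y^j)$. By Jensen's inequality and (1),
$$\Big(\frac{|\varphi|_A}{t}\Big)^p\le\sum_j\frac{t_j}{t}\Big(\frac{|\varphi|_{A_j}}{t_j}\Big)^p\le\sum_{j,n}|\varphi(z_{j,n})|^p,\qquad z_{j,n}=(t_j/t)^{1/p}\,y^j_n .$$
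So $A\subset tC(z)$ by (1). Since $\|z\|_p\le1$, we get $m_p(A)\le t$. Now let $t$ decrease to $\sum m_p(A_j)$. ∎

In particular, $\mu$ is subadditive for sums and for unions of sets. Hence bounded finite-dimensional sets are relatively $p$-compact, and $\mathcal H_p(X,E)$ is a vector space containing $\mathcal H(X)\otimes E$.

Let $f:X\to E$ be entire, let $a\in X$, and let $V\subset X$ be balanced. For $h\in V$, the entire function $\zeta\mapsto\varphi(f(a+\zeta h))$ of one variable has Taylor coefficients $\varphi(P_mf(a)(h))$. Cauchy's estimate and the triangle inequality give
$$|\varphi|_{P_mf(a)(V)}\le|\varphi|_{f(a+V)}\le\sum_{k\ge0}|\varphi|_{P_kf(a)(V)}.$$
By the lemma,
$$\sup_m\mu\big(P_mf(a)(V)\big)\le\mu\big(f(a+V)\big)\le\sum_{m\ge0}\mu\big(P_mf(a)(V)\big).\tag{2}$$
For $V=rB$ with $r>0$, this reads
$$\sup_m\, r^m\mu(P_mf(a))\le\mu\big(f(a+rB)\big)\le\sum_{m\ge0}r^m\mu(P_mf(a)).\tag{3}$$

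## 3. Proof of Theorem 1

Take $\mu=m_p$.

**Part 1.** If $m_p(f(a+rB))<\infty$, the left half of (3) shows that every $P_mf(a)$ is $p$-compact and that $r_p(f,a)\ge r$. Conversely, if $0<r<r_p(f,a)$, the series in (3) converges, so $f(a+rB)$ is relatively $p$-compact. Every $x$ with $\|x-a\|<r_p(f,a)$ is an interior point of such a ball.

**Part 2.** The estimate is trivial for $a=0$. Otherwise apply (3) to $Q$ with $r=\|a\|$. Since $a+rB\subset2rB$,
$$r^l\kappa_p(P_lQ(a))\le m_p(Q(2rB))=(2r)^m\kappa_p(Q).$$

By the lemma, $\kappa_p$ is a norm dominating the supremum norm. For $m=0$ it is the norm of $E$. If $\sum\kappa_p(Q_j)<\infty$, then $Q=\sum Q_j$ converges in the supremum norm, and the lemma gives
$$\kappa_p\Big(Q-\sum_{j\le n}Q_j\Big)\le\sum_{j>n}\kappa_p(Q_j)\longrightarrow0.$$
So the space is complete. ∎

The base $2$ cannot be lowered. For $X=E=\mathbb C$ and $Q(x)=x^m$, we have $\kappa_p(Q)=1$ and $\max_l\kappa_p(P_lQ(1))=\max_l\binom ml\ge2^m/(m+1)$.

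## 4. Proof of Theorem 2

We need two properties of $\tau_\mu$.

* **(T1)** For each continuous seminorm $s$ there is a compact $K$ such that, for every $\varepsilon>0$, we have $s(f)\le C_\varepsilon\,\mu(f(K+\varepsilon B))$ for all $f$.
* **(T2)** Each seminorm $f\mapsto\mu(P_mf(0))$ is continuous.

It suffices to check (T1) on generating seminorms, since it is stable under finite sums. For $\mu=\nu$, (T1) holds by definition and (T2) follows from (3). For $\mu=m_p$, (T2) holds by definition, with $K=\{0\}$. Property (T1) then follows from the left half of (3), applied with $r=2\varepsilon$ at each point of $K$:
$$N_{K,\varepsilon}(f)\le\sum_{m\ge0}2^{-m}\,m_p\big(f(K+2\varepsilon B)\big)=2\,m_p\big(f(K+2\varepsilon B)\big).\tag{4}$$

**(a)$\Rightarrow$(b).** Let $f\in\mathcal H_p(X,E)$, and let $s$ and $K$ be as in (T1). Cover $K$ by finitely many open sets with relatively $p$-compact images. Their union contains some $K+\varepsilon B$, so $A=f(K+\varepsilon B)$ is relatively $p$-compact. If $S:E\to E$ has finite rank, then $S\circ f\in\mathcal H(X)\otimes E$ and
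$$s(f-S\circ f)\le C_\varepsilon\,\mu\big((I-S)A\big).$$
By (a), the right side can be made arbitrarily small.

**(b)$\Rightarrow$(c).** The map $f\mapsto P_mf(0)$ sends $\mathcal H_p(X,E)$ onto $\mathcal P_p({}^mX,E)$, and sends $\mathcal H(X)\otimes E$ into $\mathcal P({}^mX)\otimes E$. It is continuous by (T2), so it preserves density.

**(c)$\Rightarrow$(d).** Take $m=1$.

**(d)$\Rightarrow$(a).** Let $A\subset C(y)$ and $\eta>0$. Choose $\lambda_n\ge1$ tending to infinity so slowly that $z=(\lambda_ny_n)$ is still $p$-summable. Let $Z$ be the quotient of $\ell_{p'}$ by the kernel of $\alpha\mapsto\sum\alpha_nz_n$, and let $J:Z\to E$ be the induced injective operator. Since $C(z)$ is closed, $J(B_Z)\subset C(z)$, so $J$ is $p$-compact. By (d), there are $\psi_i\in Z'$ and $v_i\in E$ such that
$$R=\sum_{i=1}^k\psi_i\otimes v_i\quad\text{satisfies}\quad\mu\big((J-R)B_Z\big)<\eta/2 .$$

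The operator $\ell_{p'}\to Z$ given by $\alpha\mapsto[(\alpha_n/\lambda_n)_n]$ is a compact contraction. Let $L$ be the closure of the image of the unit ball. Then $L\subset B_Z$ is compact and absolutely convex, and $A\subset J(L)$.

Fix $\delta>0$ and $i\le k$. The set $\{(Ju,\psi_i(u)):u\in L\}$ is compact and absolutely convex in $E\oplus\mathbb C$. It misses $(0,\delta)$ because $J$ is injective. Hence some continuous functional $(e,t)\mapsto\varphi(e)+ct$ has modulus at most $1$ on this set, while $|c|\delta>1$. With $\varphi_i=-\varphi/c$, this says
$$|\psi_i(u)-\varphi_i(Ju)|<\delta\qquad(u\in L).$$

Put $S=\sum_i\varphi_i\otimes v_i$. For $u\in L$,
$$(I-S)Ju=(J-R)u+\sum_{i=1}^k\big(\psi_i(u)-\varphi_i(Ju)\big)v_i .$$
Apply the lemma with the sets $(J-R)B_Z,\{\delta v_1\},\dots,\{\delta v_k\}$. It gives
$$\mu\big((I-S)A\big)\le\eta/2+\delta\sum_i\|v_i\|,$$
which is less than $\eta$ for small $\delta$. ∎

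**Remark 1 (arbitrary domains).** Let $U\subset X$ be any open set. Give $\mathcal H_p(U,E)$ the topology generated by the seminorms $s$ for which there is a compact $K\subset U$ with $s(f)\le C_V\,\mu(f(V))$ for all open $V$ between $K$ and $U$. The proof of (a)$\Rightarrow$(b) applies unchanged. So the conditions of Theorem 2 imply that $\mathcal H(U)\otimes E$ is dense in $\mathcal H_p(U,E)$.

**Remark 2 ($p=\infty$).** Here one uses null sequences. By Grothendieck's description of compact sets, $m_\infty(A)$ equals $\nu(A)$ if $A$ is relatively compact, and is infinite otherwise. The lemma still holds. Indeed, if $\sum m_\infty(A_j)<\infty$, the sum of the closed absolutely convex hulls of the $A_j$ is compact, and it contains $A$ by Hahn–Banach. The proofs of both theorems then apply with $c_0(E)$ in place of $\ell_p(E)$.

## 5. Supplements

Theorems 1 and 2 are now proved. For completeness, we also derive the remaining theorem of [LT] and its two counterexamples. The arguments condense those of [LT], which build on work of Dineen and Nachbin. We do not reprove the results of [LT] on factorization, transposition or $\epsilon$-products.

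### The descriptions of the topology

For an absolutely convex compact $K\subset X$, write $K_\varepsilon=K+\varepsilon B$ and
$$M_{K,\varepsilon}(f)=m_p(f(K_\varepsilon)),\qquad D_{K,\varepsilon}(f)=\sum_m m_p\big(P_mf(0)(K_\varepsilon)\big).$$
Call a seminorm $s$ on $\mathcal H_p(X,E)$ *$M$-dominated* if there is such a $K$ with $s\le C_\varepsilon M_{K,\varepsilon}$ for every $\varepsilon>0$. Define *$N$-dominated* and *$D$-dominated* in the same way.

Families (c) and (d) of [LT, Theorem 5.5] are the $N$-dominated and $D$-dominated seminorms. Families (a) and (b) both coincide with the $M$-dominated seminorms. This is because a compact set can be enlarged to its closed absolutely convex hull, and the sets $K_\varepsilon$ form a neighbourhood base of $K$. Family (e) consists of the seminorms
$$s_{K,b}(f)=\sum_m m_p\big(P_mf(0)(K_{b_m})\big),\qquad 0\le b_m\to0 .$$

**Proposition** ([LT, Theorem 5.5]). *Each of these families generates $\tau_{m_p}$.*

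*Proof.* Suppose $K$ is covered by $n$ balls of radius $\varepsilon$ centred in $K$. Then (2), (3) and (4) give
$$M_{K,\varepsilon}\le D_{K,\varepsilon}\le2M_{2K,2\varepsilon},\qquad M_{K,\varepsilon}\le nN_{K,2\varepsilon},\qquad N_{K,\varepsilon}\le2M_{K,2\varepsilon}.$$
So the three kinds of domination coincide. Moreover, for each $f\in\mathcal H_p(X,E)$, the covering argument in (a)$\Rightarrow$(b) shows that $D_{K,\varepsilon}(f)<\infty$ for small $\varepsilon$.

Each $s_{K,b}$ is finite and $D$-dominated, since $s_{K,b}\le\big(\sup_m\max(1,b_m/\varepsilon)^m\big)D_{K,\varepsilon}$.

Conversely, let $s\le C_\varepsilon D_{K,\varepsilon}$ for all $\varepsilon$. Since some $D_{K,\varepsilon}(f)$ is finite, the Taylor series of $f$ at $0$ converges to $f$ for $s$. Let $b_m=1/k$, where $k$ is the largest integer in $[1,m+1]$ with $C_{1/k}\le2^mC_1$. Then $b_m\to0$, and
$$s(f)\le\sum_m s(P_mf(0))\le C_1\sum_m2^m\,m_p\big(P_mf(0)(K_{b_m})\big)=C_1\,s_{2K,2b}(f).\qquad∎$$

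### Sharpness of Theorem 1(1)

The following are variants of [LT, Examples 3.7 and 3.8], with $p<\infty$. Let $(e_j)$ be the unit vectors. If $A\subset\ell_p$ contains $c_je_j$ for all $j$ in some index set, then
$$\sum_j|c_j|^p\le m_p(A)^p.\tag{5}$$
To see this, apply (1) to the coordinate functionals and sum over $j$.

Below, $\sigma_1,\sigma_2,\dots$ are disjoint finite subsets of $\{2,3,\dots\}$. Both series converge uniformly on bounded sets and define entire mappings $\ell_1\to\ell_p$.

**All Taylor polynomials can be $1$-compact while $f$ is nowhere $p$-compact.** Take $|\sigma_m|=(m!)^m$ and
$$f(x)=\sum_{m\ge1}\frac1{m!}\sum_{j\in\sigma_m}x_j^m\,e_j .$$
For $k\ge1$,
$$P_kf(a)(h)=\sum_{m\ge k}\sum_{j\in\sigma_m}c_jh_j^k\,e_j,\qquad c_j=\frac{a_j^{m-k}}{k!\,(m-k)!}\quad(j\in\sigma_m).$$
Here $\sum|c_j|\le|\sigma_k|+e^{\|a\|}$, and $(h_j^k)_j\in B_{\ell_1}$ for $h\in B_{\ell_1}$. So $P_kf(a)$ is both $1$-compact and $p$-compact. However, $P_kf(a)(e_j)=e_j/k!$ for $j\in\sigma_k$. By (5), $\kappa_p(P_kf(a))\ge(k!)^{k/p-1}$, so $r_p(f,a)=0$ for every $a$.

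**$p$-compactness can fail at distance exactly $r_p$.** Take $|\sigma_m|=\lceil(m!)^p\rceil$ and
$$g(x)=\sum_{m\ge1}\frac{x_1^m}{m!}\sum_{j\in\sigma_m}x_j\,e_j .$$
For $0<r<1$, the vectors $y_j=r^me_j/m!$ with $j\in\sigma_m$ are $p$-summable, and $g(rB)\subset C(y)$. On the other hand, $g(e_1+\delta e_j)=\delta e_j/m!$ for $j\in\sigma_m$. By (5), $m_p(g(e_1+\delta B))=\infty$ for every $\delta>0$. Hence $g$ is not $p$-compact at $e_1$, and $r_p(g,0)=1$.
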